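\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Alg}[1]{\mathbb{#1}}
\newcommand{\CSS}{\mathcal{P}_{\mathrm c}}
\newcommand{\adh}{\multimap}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vis}{Vis}

\begin{document}

\title{One-Point Extensions of Convex Algebras without Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convex algebra, one-point extension, convex powerset, semilattice}

\begin{abstract}
Adding termination to a probabilistic system means adding one point to a convex algebra. Sokolova and Woracek determined all ways of doing this for the algebra of nonempty convex subsets of a convex set $D$, provided that $D-D$ is linearly bounded.

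We give a short, self-contained proof of their theorem. The extensions are exhibited as subalgebras of a product with the three-element chain, so they inherit the axioms, and a single homomorphism shows that there are no others. The proof only needs that $D$ contains no ray. We also give short proofs of the two companion theorems, on free algebras and on functorial extensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper we give a simpler proof of the classification of one-point extensions found by Sokolova and Woracek~\cite{SW18}. Convex algebras axiomatise the forming of convex combinations. They go back to Stone~\cite{stone} and have a well developed theory, both algebraic, see e.g.~\cite{neumann,flood,RS90,RS02}, and categorical, see e.g.~\cite{fritz,jacobs}.

Bonchi, Silva, and Sokolova~\cite{BSS17} model probabilistic automata by means of the convex algebra $\CSS\Alg D$ of nonempty convex subsets of a simplex $D$ of distributions. The empty set is not available there, so termination requires a new point $*$. The familiar choice is a \emph{black hole}, which absorbs everything it is mixed with~\cite{fritz}. Three results about the possible choices are proved in~\cite{SW18}:
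\begin{enumerate}
\item A list of all one-point extensions of $\CSS\Alg D$, for a convex subset $D$ of a vector space with $D-D$ linearly bounded \cite[Theorem~6.11]{SW18}. This is the main theorem.
\item The corresponding list for free convex algebras \cite[Theorem~5.1]{SW18}.
\item No extension other than the black hole is functorial \cite[Theorem~5.3]{SW18}. For a recent use of this fact, see~\cite{DRS}.
\end{enumerate}

We know of no earlier proof of the main theorem besides the original one. Its longest part is the Gluing Lemma \cite[Lemma~5.2]{SW18}, which defines operations piecewise and verifies Stone's binary axioms through two auxiliary equivalences and six cases of associativity. The converse direction uses a calculus of adherence and cancellable elements, together with Flood's description of the congruences of an interval.

We prove the three results as Theorems~\ref{thm:main}, \ref{thm:free}, and~\ref{thm:functor}. The simplifications are as follows.
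\begin{enumerate}
\item There is no gluing. The extension we want is already a subalgebra of $\Alg Y\times\{0<1<2\}$, where $\Alg Y$ is an ambient algebra, and $*$ is its only point on the middle level. See Lemma~\ref{lem:chain} in Section~\ref{sec:problem}.
\item For the converse, we take midpoints with a suitable fixed element and undo this operation in $\Alg Y$. The result is a homomorphism from the extension to $\Alg Y$, from which the behaviour of $*$ is read off. See Lemma~\ref{lem:midpoint} in Section~\ref{sec:converse}.
\item Functoriality is decided on the one-element algebra, without any classification. See Section~\ref{sec:free}.
\end{enumerate}
As by-products, the hypothesis of the main theorem is weakened, and a less explicit classification is obtained for arbitrary $D$ (Proposition~\ref{prop:general}).

Several ingredients are not new. From~\cite{SW18} we keep adherence, the visibility hull, the prime ideal of an extension with the argument that it is an ideal, the formula for the imitated element, the idea of looking for a singleton in the prime ideal, and the final case distinction. Semilattices appear as convex algebras in~\cite{neumann}, and maps into the two-element one are used in~\cite{jacobs}. A product with a chain is a very special P\l onka sum~\cite{plonka}, and representing convex algebras inside P\l onka sums is due to Romanowska and Smith~\cite{RS90}. That taking midpoints with a fixed element is an endomorphism is a standard fact about modes~\cite{RS02}. Our contribution is to apply these devices to the extension problem. The Gluing Lemma itself, which presupposes no ambient algebra, is bypassed and not reproved.

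No proof below relies on a cited result. A reader interested only in the main theorem can skip Section~\ref{sec:free}.

\section{Convex Algebras and Adherence}
\label{sec:CA}

We write $\bar t=1-t$. The letter $p$ without an index always denotes a number in $(0,1)$, and vector spaces are real.

\begin{defi}
A \emph{convex algebra} $\Alg X$ is a set $X$ with an operation $\sum_i p_ix_i$ for every finite tuple $(p_i)$ of nonnegative reals with sum $1$, subject to
\[
\sum_i p_ix_i=x_j\ \text{ if }p_j=1,\qquad
\sum_i p_i\Big(\sum_j q_{ij}x_j\Big)=\sum_j\Big(\sum_i p_iq_{ij}\Big)x_j .
\]
\end{defi}

Thus nested convex combinations can be expanded and regrouped as in a vector space. In particular, all operations are composed of the binary ones $px+\bar py$, so these suffice for recognising homomorphisms and subalgebras. Carriers of subalgebras are called \emph{convex}, and $\conv$ denotes the convex hull. Products of convex algebras, with componentwise operations, are convex algebras.

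\begin{exa}\label{ex:CA}
We need three examples.
\begin{enumerate}
\item A convex subset $D$ of a vector space $\Alg V$ carries a convex algebra $\Alg D$.
\item The nonempty convex subsets of $V$ form a convex algebra $\CSS\Alg V$ under pointwise operations, because $sA+tA=(s+t)A$ for such a set $A$ and $s,t\geq0$. For $M\subseteq V$, we write $\CSS M$ for the collection of those contained in $M$. If $D$ is convex, $\CSS D$ carries a subalgebra $\CSS\Alg D$.
\item The chain $\{0<1<2\}$ carries a convex algebra $\Alg L$, in which a convex combination is the largest argument that has positive weight.
\end{enumerate}
\end{exa}

\begin{defi}
Let $\Alg X$ be a convex algebra.
\begin{itemize}
\item An element $x$ \emph{adheres to} $y$, written $x\adh y$, if $px+\bar py=y$ for all $p$.
\item A set $P\subseteq X$ is an \emph{ideal} if $px+\bar py\in P$ for all $x\in P$, $y\in X$, and $p$. It is \emph{prime} if in addition $X\setminus P$ is convex. We allow $P=\emptyset$ and $P=X$.
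\item An element $w$ is \emph{extremal} if $px+\bar py=w$ implies $x=y=w$. Equivalently, $X\setminus\{w\}$ is an ideal, which is then prime.
\end{itemize}
\end{defi}

In a vector space, $x\adh y$ means $x=y$. Likewise, in $\CSS\Alg V$,
\begin{equation}\label{eq:single}
A\adh\{w\}\iff A=\{w\}.
\end{equation}
The next fact is \cite[Lemma~2.7(1)]{SW18}, where it is derived from~\cite{flood}. Here is a direct argument.

\begin{lem}\label{lem:adh}
If $px+\bar py=y$ for one $p$, then $x\adh y$.
\end{lem}
\begin{proof}
The set $T=\{t\in[0,1]\mid \bar tx+ty=y\}$ is an interval, being the preimage of $\{y\}$ under a homomorphism. It is closed under products, since $\overline{st}\,x+st\,y=\bar sx+s(\bar tx+ty)$. It contains $1$ and $\bar p$, hence all powers of $\bar p$, hence $(0,1]$.
\end{proof}

\section{The Problem and a General Construction}
\label{sec:problem}

An \emph{extension} of $\Alg X$ is a convex algebra $\Alg X_*$ on $X\cup\{*\}$, where $*$ is a fresh symbol, which has $\Alg X$ as a subalgebra. It is determined by the values $px+\bar p*$ for $x\in X$, and the problem is to find out which values are possible.

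There is always the \emph{black-hole extension}, in which a combination equals $*$ whenever $*$ occurs in it with positive weight. The axioms hold because $*$ has the same total weight on both of their sides. The other extensions we need all have the following form.

\begin{defi}\label{def:adm}
Let $\Alg X$ be a subalgebra of $\Alg Y$, let $c\in Y$, and let $P\subseteq X$. We say that $*$ \emph{imitates $c$ on $P$ and absorbs $X\setminus P$} if, for all $p$,
\begin{equation}\label{eq:ext}
px+\bar p*=
\begin{cases}
px+\bar pc, & x\in P,\\
*, & x\in X\setminus P.
\end{cases}
\end{equation}
This extension, if it exists, is denoted by $\Alg X[c,P]$. The pair $(c,P)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $P$ is a prime ideal of $\Alg X$,
\item[(A2)] $px+\bar pc\in X$ for all $x\in P$ and all $p$,
\item[(A3)] $x\adh c$ for all $x\in X\setminus P$.
\end{enumerate}
\end{defi}

\begin{lem}[Chain Lemma]\label{lem:chain}
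If $(c,P)$ is admissible, then $\Alg X[c,P]$ exists.
\end{lem}
\begin{proof}
By (A1), the map $\Alg X\to\Alg L$ with value $2$ on $P$ and $0$ elsewhere is a homomorphism. Identify $\Alg X$ with its graph, a subalgebra of $\Alg Y\times\Alg L$, and identify $*$ with $(c,1)$. Then
\begin{align*}
p(x,2)+\bar p(c,1)&=(px+\bar pc,\,2)&&\text{for }x\in P,\\
p(x,0)+\bar p(c,1)&=(c,1)&&\text{for }x\in X\setminus P,\text{ by (A3)}.
\end{align*}
The first value lies in the graph. Indeed, $y=\frac p2x+(1-\frac p2)c$ belongs to $X$ by (A2), so $px+\bar pc=qx+\bar qy\in P$, where $q=\frac p{2-p}$. Thus the graph together with $(c,1)$ is a subalgebra of $\Alg Y\times\Alg L$, and it satisfies~\eqref{eq:ext}.
\end{proof}

\section{The Converse: Prime Ideal and Imitated Element}
\label{sec:converse}

We now recover $P$ and $c$ from a given extension.

\begin{defi}
The \emph{prime ideal of an extension} $\Alg X_*$ is the set $P$ of all $x\in X$ that do not adhere to $*$.
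\end{defi}

By Lemma~\ref{lem:adh}, we have $px+\bar p*\in X$ for all $x\in P$ and all $p$. Clearly, the prime ideal of $\Alg X[c,P]$ is $P$. The name is justified as in \cite[Lemma~4.2]{SW18}.

\begin{lem}\label{lem:prime}
The prime ideal $P$ of an extension satisfies {\rm(A1)}.
\end{lem}
\begin{proof}
For $x,y\in X$ and $u=px+\bar py$, regroup in two ways:
\[
\half u+\half*
=p\big(\half x+\half*\big)+\bar p\big(\half y+\half*\big)
=\tfrac{1+p}2\big(\tfrac p{1+p}x+\tfrac1{1+p}*\big)+\tfrac{\bar p}2y .
\]
If $x,y\notin P$, the middle expression is $*$, so $u\notin P$. If $x\in P$, the last expression lies in $X$, so $u\in P$.
\end{proof}

\begin{lem}[Midpoint Lemma]\label{lem:midpoint}
Let $\Alg X$ be a subalgebra of $\Alg Y$, and let $\Alg X_*$ be an extension with prime ideal $P$. Assume that, for some $z\in P$, the map $\sigma\colon y\mapsto\half z+\half y$ is a bijection of $Y$. Then $\Alg X_*=\Alg X[c,P]$ for exactly one $c\in Y$, and $(c,P)$ is admissible.
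\end{lem}
\begin{proof}
Since $z\in P$, the formula $\tau(u)=\half z+\half u$, evaluated in $\Alg X_*$, defines a map $\tau\colon X\cup\{*\}\to X$. Both $\sigma$ and $\tau$ are homomorphisms, by regrouping, and they agree on $X$. Hence
\[
h=\sigma^{-1}\circ\tau\colon\Alg X_*\to\Alg Y
\]
is a homomorphism that fixes $X$ pointwise. With $c=h(*)$ we get
\[
px+\bar pc=h(px+\bar p*)=
\begin{cases}
px+\bar p*\in X, & x\in P,\\
c, & x\in X\setminus P.
\end{cases}
\]
This gives \eqref{eq:ext}, (A2), and (A3), while (A1) is Lemma~\ref{lem:prime}. The element $c$ is unique because \eqref{eq:ext} forces $\sigma(c)=\tau(*)$.
\end{proof}

The map $\sigma$ is bijective for every element $z$ of a vector space $\Alg Y=\Alg V$. It is also bijective for every singleton $\{z\}$ in $\Alg Y=\CSS\Alg V$, with inverse $A\mapsto 2A-z$.

\section{Free Algebras and Functorial Extensions}
\label{sec:free}

The free convex algebra $\Alg D_S$ over a set $S$ consists of the finitely supported probability distributions on $S$.

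\begin{thm}[{\cite[Theorem~5.1]{SW18}}]\label{thm:free}
Let $S\neq\emptyset$. The extensions of $\Alg X=\Alg D_S$ are precisely
\begin{enumerate}
\item the black-hole extension,
\item $\Alg X[w,X]$ for $w\in X$,
\item $\Alg X[w,X\setminus\{w\}]$ for extremal $w\in X$.
\end{enumerate}
They are pairwise different, except that {\rm(1)} and {\rm(3)} coincide when $|S|=1$.
\end{thm}
\begin{proof}
Let $\Alg Y$ be the vector space of finitely supported real functions on $S$. The pairs in (2) and (3) are admissible, so the Chain Lemma applies.

Conversely, take an extension with prime ideal $P$. If $P=\emptyset$, it is the black hole. Otherwise, by the Midpoint Lemma, it is $\Alg X[w,P]$ for a unique $w\in Y$, and $(w,P)$ is admissible. Letting $p\to0$ in (A2) shows that $w$ is a distribution. By (A3), either $P=X$ or $P=X\setminus\{w\}$, and in the latter case $w$ is extremal by (A1). The last assertion holds because the extension determines $P$ and, if $P\neq\emptyset$, also $w$.
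\end{proof}

The proof of the next theorem uses only Lemma~\ref{lem:adh}. Its first step is taken from \cite[Lemma~5.4]{SW18}.

\begin{thm}[{\cite[Theorem~5.3]{SW18}}]\label{thm:functor}
Let $F$ be an endofunctor of the category of convex algebras such that each $F\Alg X$ is an extension of $\Alg X$ and each $Ff$ extends $f$. Then each $F\Alg X$ is the black-hole extension, and each $Ff$ maps $*$ to $*$.
\end{thm}
\begin{proof}
Let $\mathbf 1=\{o\}$ be the one-element algebra. For $x\in X$, consider $i_x\colon\mathbf 1\to\Alg X$ with $i_x(o)=x$, and the unique map $t\colon\Alg X\to\mathbf 1$. Since $Ft\circ Fi_x$ is the identity and $Ft$ sends all of $X$ to $o$, we have $Fi_x(*)=*$.

Suppose that $\half o+\half*=o$ in $F\mathbf 1$. Applying $Fi_x$ gives $\half x+\half*=x$ for every $\Alg X$ and $x\in X$. Consequently
\[
\tfrac23x+\tfrac13y=\tfrac13x+\tfrac13y+\tfrac13*=\tfrac13x+\tfrac23y
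\]
for all $x,y\in X$, which is false for $\Alg X=\mathbb R$. Hence $\half o+\half*=*$, and $o\adh*$ by Lemma~\ref{lem:adh}. Applying $Fi_x$ gives $x\adh*$, so $F\Alg X$ is the black hole.

Let $f\colon\Alg X\to\Alg Y$. If there is an $x\in X$, then $Ff(*)=Ff(Fi_x(*))=Fi_{f(x)}(*)=*$. If $X$ is empty and $Ff(*)=y\in Y$, then $F(k\circ f)(*)=k(y)$ for every constant map $k\colon\Alg Y\to\mathbb R$. This is impossible, since $k\circ f$ does not depend on $k$.
\end{proof}

\section{Extensions of the Convex Powerset}
\label{sec:main}

We come to the main theorem. Throughout this section $D$ is a convex subset of a vector space $\Alg V$, and $\Alg X=\CSS\Alg D$ is regarded as a subalgebra of $\Alg Y=\CSS\Alg V$.

\begin{defi}
The \emph{visibility hull} of $D$ is
\[
\Vis(D)=\{v\in V\mid pa+\bar pv\in D\text{ for all }a\in D\text{ and all }p\}.
\]
A \emph{ray} is a set $\{a+tv\mid t\geq0\}$ with $a,v\in V$ and $v\neq0$. A convex algebra is \emph{linearly bounded} if it receives no nonconstant homomorphism from $(0,\infty)$.
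\end{defi}

If $D$ contains a ray with direction $v$, then $t\mapsto tv$ is a nonconstant homomorphism from $(0,\infty)$ to $D-D$. So the hypothesis of~\cite{SW18}, that $D-D$ is linearly bounded, implies that $D$ contains no ray.

\begin{thm}[{cf.\ \cite[Theorem~6.11]{SW18}}]\label{thm:main}
Let $D$ have more than one element. Each of the following is an extension of $\Alg X=\CSS\Alg D$:
\begin{enumerate}
\item The black-hole extension.
\item $\Alg X[C,X]$, where $C\in\CSS(\Vis(D))$.
\item $\Alg X[\{w\},X\setminus\{\{w\}\}]$, where $w$ is an extremal point of $\Alg D$.
\item $\Alg X[C,P]$, where $C\in\CSS(\Vis(D))$ has at least two elements and $P$ is a prime ideal of $\Alg X$ with
\[
\conv\{A\in X\mid A\not\adh C\}\subseteq P\neq X .
\]
\end{enumerate}
If $D$ contains no ray, in particular if $D-D$ is linearly bounded, then every extension of $\Alg X$ occurs in this list exactly once. That is, it belongs to exactly one case and determines the parameters $C$, $w$, $P$ of that case.
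\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}; existence]
By the Chain Lemma, it suffices to see that the pairs in (2)--(4) are admissible. In each of them the imitated set lies in $\Vis(D)$, which gives (A2). Conditions (A1) and (A3) are trivial in (2) and are assumed in (4). In (3) they hold because $\{w\}$ adheres to itself and is extremal in $\Alg X$: if $pA+\bar pB=\{w\}$, then all points of $A$ and $B$ equal $w$.
\end{proof}

The absence of rays is used only in the next lemma, a variant of \cite[Lemmas~6.6 and~6.12]{SW18}.

\begin{lem}\label{lem:ray}
Let $D$ have more than one element and contain no ray.
\begin{enumerate}
\item If the prime ideal $P$ of an extension of $\Alg X$ is nonempty, it contains a singleton.
\item Let $C\in\CSS V$ satisfy $\half z+\half C\subseteq D$ for some $z\in V$. If $\{w\}\adh C$, then $C=\{w\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $A\in P$ and put $B=\half A+\half*\in X$. For $\{x\}\in X\setminus P$ we have
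\[
\half\{x\}+\half B=\tfrac14A+\tfrac34\big(\tfrac23\{x\}+\tfrac13*\big)=\tfrac14A+\tfrac34*,
\]
which does not depend on $x$. So if $\{x\},\{y\}\in X\setminus P$, then $B+(x-y)=B$. For $b\in B$, the convex set $D$ then contains $b+n(x-y)$ for all $n\in\mathbb N$, and hence $x=y$. Thus at most one singleton of $X$ lies outside $P$.

(2) From $\half w+\half C=C$ we get $2(C-w)=C-w$. For $c\in C$, the convex set $C$ therefore contains $w+2^n(c-w)$ for all $n\in\mathbb N$. But $C$ contains no ray, since $\half z+\half C\subseteq D$. Hence $c=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}; completeness]
Let $\Alg X_*$ be an extension with prime ideal $P$. If $P=\emptyset$, we are in case (1). Otherwise $P$ contains a singleton $\{z\}$ by Lemma~\ref{lem:ray}(1), and the Midpoint Lemma gives $\Alg X_*=\Alg X[C,P]$ with $(C,P)$ admissible.

Suppose that some singleton $\{w\}$ lies in $X\setminus P$. Then $\{w\}\adh C$ by (A3), and $\half z+\half C\subseteq D$ by (A2), so $C=\{w\}$ by Lemma~\ref{lem:ray}(2). Now (A3) and \eqref{eq:single} give $X\setminus P=\{\{w\}\}$. By (A1), $\{w\}$ is extremal in $\Alg X$, and so $w$ is extremal in $\Alg D$. This is case (3).

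Suppose instead that $P$ contains all singletons of $X$. Applied to them, (A2) says that $C\subseteq\Vis(D)$. If $P=X$, we are in case (2). If $P\neq X$, then by (A3) some set with at least two elements adheres to $C$, so $C$ is not a singleton by \eqref{eq:single}. Again by (A3), $P$ contains every $A\in X$ with $A\not\adh C$. Being an ideal, $P$ is convex and contains their convex hull. This is case (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}; uniqueness]
An extension determines its prime ideal. In case (1) this ideal is empty, and in the other cases it contains a singleton. The latter is clear in (2) and (3). In (4) it holds because no singleton adheres to $C$, by Lemma~\ref{lem:ray}(2) with any $z\in D$. By the Midpoint Lemma, an extension of type (2)--(4) therefore also determines the imitated set. These data identify the case: the prime ideal is $X$ only in (2), and the imitated set is a singleton in (3) but not in (4).
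\end{proof}

The main theorem is now proved. We add two comments on its hypothesis. First, excluding rays in $D$ is strictly weaker than linear boundedness of $D-D$.

\begin{exa}
Let $V$ have the basis $e_0,e_1,\dots$, and let $D=\conv\{e_n,\,e_n+ne_0\mid n\geq1\}$. The coordinates of a point of $D$ satisfy $0\leq t_n\leq1$ for $n\geq1$ and $0\leq t_0\leq\sum_{n\geq1}nt_n$. Along a ray in $D$, all $t_n$ with $n\geq1$ would be constant, and then so would $t_0$. Hence $D$ contains no ray. However, the convex set $D-D$ contains $ne_0$ for all $n\geq0$.
\end{exa}

Second, admissible pairs classify the extensions even when $D$ contains rays. After translating $D$ and shrinking $V$, we may assume that the affine hull of $D$ is $V$.

\begin{prop}\label{prop:general}
Let $D$ be any convex set with affine hull $V$. Then $(C,P)\mapsto\Alg X[C,P]$ is a bijection from the admissible pairs onto the extensions of $\Alg X$.
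\end{prop}
\begin{proof}
The map is defined by the Chain Lemma. Let $\Alg X_*$ be an extension with prime ideal $P$. If $P$ contains a singleton, the Midpoint Lemma provides a unique preimage. Assume that it does not.

Since $D-D$ is convex, symmetric, and spans $V$, we have $V=\bigcup_{n\geq1}n(D-D)$. Hence a nonempty set $K\subseteq V$ for which $x+K$ is independent of $x\in D$ must equal $V$. This applies to $K=pA+\bar p*$ for $A\in P$, because $\half\{x\}+\half K=\frac p2A+(1-\frac p2)*$. Thus $pA+\bar p*=V=pA+\bar pV$. Moreover, every element of $X$ adheres to $V$. Together with Lemma~\ref{lem:prime}, this shows that $(V,P)$ is admissible and is a preimage of $\Alg X_*$. For any preimage $(C,P)$, condition (A3) gives $x+C=2C$ for all $x\in D$, so $C=V$.
\end{proof}

When a singleton $\{w\}$ lies in $X\setminus P$, condition (A3) makes $C$ a cone with apex $w$. This accounts for the cones observed in and after \cite[Example~6.13]{SW18}. Admissibility is an exact criterion for them, though not an explicit geometric list.

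\section{Conclusions}

We have reproved the classification of Sokolova and Woracek under a weaker hypothesis. A product with the three-element chain constructs the extensions, a midpoint homomorphism recognises them, and boundedness serves only to control singletons.

The Chain Lemma and the Midpoint Lemma hold for arbitrary ambient algebras. They may therefore also be useful for other algebras of convex sets, such as the compact or the finitely generated ones.

\end{document}
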